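\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bG}{\mathbb G}
\newcommand{\nh}{\nabla_H}
\newcommand{\na}{\nabla_\alpha}
\newcommand{\Ba}{\mathcal B_\alpha}
\newcommand{\W}{\mathcal W}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}

\begin{document}

\title[A two-radii identity in Carnot groups]{A two-radii identity and monotonicity formulas in Carnot groups and for Baouendi operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Weiss type monotonicity formula of Garofalo and Rotz for harmonic functions with vanishing discrepancy on a Carnot group of arbitrary step. By Green's formula, the scalar product on the unit sphere of two dilates of such a function depends only on the product of the two dilation factors. The Weiss formula is obtained by differentiating this identity, and the monotonicity of Almgren's frequency by applying the Cauchy-Schwarz inequality to it. No Rellich identity, mean value formula or first variation of the energy is needed. The argument also applies to weak solutions of the Baouendi operators.
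\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of the results}\label{S:intro}

Almgren \cite{A} discovered that, for a harmonic function $u$ in a Euclidean ball, the \emph{frequency} $r\int_{B_r}|\nabla u|^2/\int_{S_r}u^2$ cannot decrease as $r$ grows. Garofalo and Lin \cite{GLin} made this fact into a method for proving unique continuation. Later, Garofalo and Petrosyan \cite{GP} linked it to one-parameter families of monotonicity formulas, modeled on those of Weiss \cite{W} and Monneau \cite{M} for the obstacle problem.

In the subelliptic setting, frequency functions were introduced in \cite{GL} for the Heisenberg group, in \cite{G} for the Baouendi operators, and by Garofalo and Rotz \cite{GR} for an arbitrary Carnot group $\bG$. Let $D$ and $H$ be the Dirichlet integral and the height of $u$ on the level sets of the gauge $\rho$, let $Q$ be the homogeneous dimension, and let $Z$ generate the dilations $\delta_\la$ (the definitions are in Section \ref{S:prelim}). The main result of \cite{GR}, Theorem 8.1 there, concerns the functional
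\begin{equation}\label{W}
\W_\kappa(u,r)=\frac{D(r)}{r^{Q-2+2\kappa}}-\kappa\,\frac{H(r)}{r^{Q-1+2\kappa}},\qquad \kappa\ge0.
\end{equation}
It asserts that, if $u$ is harmonic and has \emph{vanishing discrepancy}, then
\begin{equation}\label{W'}
\frac{d}{dr}\W_\kappa(u,r)=\frac{2}{r^{Q+2\kappa}}\int_{S_r}(Zu-\kappa u)^2\,|\nh\rho|\,d\sigma_H,
\end{equation}
and $\W_\kappa(u,\cdot)$ is constant precisely when $u$ is homogeneous of degree $\kappa$. Under the same hypotheses the frequency $rD(r)/H(r)$ is nondecreasing \cite[Theorem 6.7]{GR}. For the failure of this monotonicity for general harmonic functions, see \cite{G2}.

The proof in \cite{GR} combines two first variation formulas. The one for $H$ is derived from the representation formulas of \cite{CGL}, and the one for $D$ from the Rellich identity of \cite{GV}. Two other routes to formulas like \eqref{W'} are available in related settings. One is Weiss's method of rescaling to the unit ball, differentiating the energy under the integral sign, and integrating by parts against $Zu$. Chen and Liao \cite[Section 6]{CL} carry this out for Baouendi operators. The other is to compute the divergence of a modified Rellich vector field, as Li \cite[Section 2.1]{Li} does for the Laplacian. Each of these arguments passes through the derivatives of $Zu$, and each needs a further computation to reach the frequency.

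We replace all of these computations with the identity
\begin{equation}\label{two}
\int_{S_1}(u\circ\delta_r)(u\circ\delta_s)\,|\nh\rho|\,d\sigma_H=\int_{S_1}(u\circ\delta_{\sqrt{rs}})^2\,|\nh\rho|\,d\sigma_H,
\end{equation}
which takes one application of Green's formula. The Dirichlet integral is never differentiated, and $Zu$ is never differentiated either.

In $\R^n$ the identity \eqref{two} is classical, and can be read off from the expansion in spherical harmonics. It is an instance of the relation $\langle e^{aA}x,e^{bA}x\rangle=|e^{(a+b)A/2}x|^2$ for a symmetric operator $A$, and so belongs to the circle of ideas of logarithmic convexity, see \cite{Ag}, \cite{KM}. We borrow this point of view, as well as Weiss's rescalings. Green's formula is used in \cite[Proposition 10.12]{GR} to show that two homogeneous solutions of a Baouendi operator of different degrees are orthogonal. Our observation is that, when it is applied to two dilates of a single solution, it already yields the monotonicity formulas.

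Section \ref{S:prelim} fixes the notation. In Section \ref{S:WM} we prove \eqref{two} and then the main result, Theorem \ref{T:weiss} below. In Section \ref{S:freq} we deduce the monotonicity of the frequency, the strong unique continuation property, the description of the functions of constant frequency, and a Monneau type formula. Section \ref{S:bg} treats the Baouendi operators, for which the discrepancy vanishes automatically. No result of \cite{GR} is used. The results of that paper on harmonic functions with nonzero discrepancy are outside our scope.

\section{Preliminaries}\label{S:prelim}

We identify the Carnot group $\bG$ with $\R^n$ through exponential coordinates. The identity $e$ is then the origin, the Haar measure $dg$ is Lebesgue measure, and $\delta_\la$ is a diagonal linear map of determinant $\la^Q$, whose entries are positive integer powers of $\la$. The generator $Z$ is defined by $\la\p_\la(f\circ\delta_\la)=(Zf)\circ\delta_\la$, and it commutes with the dilations.

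Let $X_1,\dots,X_m$ be the left-invariant vector fields given by an orthonormal basis of the first layer. They are divergence free, and together with their iterated commutators they span $\R^n$ at each point. The horizontal gradient $\nh f=(X_1f,\dots,X_mf)$ satisfies
\begin{equation}\label{scale}
\nh(f\circ\delta_\la)=\la\,(\nh f)\circ\delta_\la.
\end{equation}
We call $u$ \emph{harmonic} if $\Delta_Hu=\sum_jX_j^2u=0$. Such functions are smooth, by H\"ormander's theorem \cite{H}.

In \cite{GR} the gauge is $\rho=\Gamma^{-1/(Q-2)}$, where $\Gamma$ is Folland's fundamental solution \cite{F} of $-\Delta_H$ with pole at $e$. For us $\rho$ may be \emph{any} function which is smooth and positive away from $e$, and homogeneous of degree one. Since $Z\rho=\rho$, the ordinary gradient $\nabla\rho$ does not vanish. We put
\[
B_r=\{\rho<r\},\qquad S_r=\{\rho=r\},\qquad \psi=|\nh\rho|^2,\qquad d\omega=\frac{dH_{n-1}}{|\nabla\rho|}\ \text{ on } S_r.
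\]
The $H$-perimeter measure on $S_r$ is $d\sigma_H=|\nh\rho|\,d\omega$, so that $|\nh\rho|\,d\sigma_H=\psi\,d\omega$. By \eqref{scale}, $\nh\rho$ and $\psi$ are homogeneous of degree zero, and hence bounded. For continuous $F$ one has the usual rule
\begin{equation}\label{polar}
\int_{S_r}F\,d\omega=r^{Q-1}\int_{S_1}F\circ\delta_r\,d\omega.
\end{equation}
To check it, differentiate $\int_{B_{\la r}\setminus B_r}F\,dg=r^Q\int_{B_\la\setminus B_1}F\circ\delta_r\,dg$ at $\la=1$ by means of the coarea formula.

\begin{dfn}[see \cite{GR}]
The \emph{Dirichlet integral}, the \emph{height} and the \emph{frequency} of $u$ are
\[
D(r)=\int_{B_r}|\nh u|^2dg,\qquad H(r)=\int_{S_r}u^2\psi\,d\omega,\qquad N(r)=\frac{rD(r)}{H(r)}.
\]
The \emph{discrepancy} of $u$ at $e$ is the function, defined away from $e$,
\[
E_u=\langle\nh u,\nh\rho\rangle-\frac{Zu}{\rho}\,\psi.
\]
\end{dfn}

By \eqref{scale} we have $E_{u\circ\delta_\la}=\la E_u\circ\delta_\la$. Thus dilations preserve both harmonicity and the vanishing of the discrepancy. Throughout we write
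\[
(f,\vf)=\int_{S_1}f\vf\,\psi\,d\omega,\qquad \|f\|^2=(f,f).
\]
A continuous $f$ with $\|f\|=0$ vanishes on $S_1$, because $\{\psi>0\}$ is dense in $S_1$. Indeed, otherwise by homogeneity all the $X_j$ would annihilate $\rho$ on an open set. So would their commutators, contradicting $\nabla\rho\ne0$.

\section{Two radii and the Weiss type monotonicity formula}\label{S:WM}

We begin with the only integration by parts that we need.

\begin{lemma}[Green's formula]\label{L:green}
Let $f,\vf$ be smooth near $\overline B_1$, with $\Delta_Hf=0$ and $E_f=0$. Then
\[
\int_{B_1}\langle\nh f,\nh\vf\rangle\,dg=(Zf,\vf).
\]
\end{lemma}

\begin{proof}
The vector field $\vf\sum_j(X_jf)X_j$ has divergence $\langle\nh f,\nh\vf\rangle$. Its flux through $S_1$ is $\int_{S_1}\vf\langle\nh f,\nh\rho\rangle\,d\omega$, and on $S_1$ we have $\langle\nh f,\nh\rho\rangle=\psi Zf$.
\end{proof}

Let $u$ be harmonic with vanishing discrepancy in $B_R$, where $0<R\le\infty$, and fix $\kappa\ge0$. For $a<\log R$ define
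\[
U_a=e^{-\kappa a}\,u\circ\delta_{e^a},\qquad \dot U_a=\p_aU_a=ZU_a-\kappa U_a,\qquad \Phi(a)=\|U_a\|^2.
\]
With $r=e^a$, the rules \eqref{scale} and \eqref{polar} give
\begin{equation}\label{dict}
\Phi(a)=\frac{H(r)}{r^{Q-1+2\kappa}},\qquad \int_{B_1}|\nh U_a|^2dg=\frac{D(r)}{r^{Q-2+2\kappa}}.
\end{equation}
The case $\kappa=0$ of the next statement is \eqref{two}.

\begin{prop}[Two-radii identity]\label{P:two}
For all $a,b<\log R$,
\begin{equation}\label{key}
(U_a,U_b)=\Phi\Big(\frac{a+b}{2}\Big).
\end{equation}
\end{prop}

\begin{proof}
Lemma \ref{L:green}, with $f=U_a$ and $\vf=U_b$, gives
\begin{equation}\label{sym}
(\dot U_a,U_b)=\int_{B_1}\langle\nh U_a,\nh U_b\rangle\,dg-\kappa\,(U_a,U_b).
\end{equation}
The right-hand side is symmetric in $a$ and $b$. Therefore
\[
\frac{d}{d\tau}(U_{c+\tau},U_{c-\tau})=(\dot U_{c+\tau},U_{c-\tau})-(U_{c+\tau},\dot U_{c-\tau})=0.
\]
Take $c=(a+b)/2$, and compare $\tau=(a-b)/2$ with $\tau=0$.
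\end{proof}

\begin{thrm}[Garofalo and Rotz]\label{T:weiss}
Let $\bG$ be a Carnot group of any step, let $u$ be harmonic with $E_u\equiv0$ in $B_R$, and let $\kappa\ge0$. Then \eqref{W'} holds for every $r\in(0,R)$. In particular $\W_\kappa(u,\cdot)$ is nondecreasing. It is constant if and only if $u$ is homogeneous of degree $\kappa$ in $B_R$.
\end{thrm}

\begin{proof}
By \eqref{sym} with $b=a$, and by \eqref{dict},
\begin{equation}\label{WPhi}
\W_\kappa(u,e^a)=(\dot U_a,U_a)=\tfrac12\Phi'(a).
\end{equation}
Differentiating \eqref{key} in $a$ thus gives
\[
\W_\kappa\big(u,e^{(a+b)/2}\big)=(\dot U_a,U_b).
\]
We now differentiate in $b$, and set $b=a=\log r$. In view of \eqref{polar}, the result is
\[
\frac r2\,\frac{d}{dr}\W_\kappa(u,r)=\|\dot U_a\|^2=\frac1{r^{Q-1+2\kappa}}\int_{S_r}(Zu-\kappa u)^2\psi\,d\omega,
\]
which is \eqref{W'}. Finally, $\|\dot U_a\|=0$ for all $a$ if and only if $U_a|_{S_1}$ does not depend on $a$. This says exactly that $u$ is homogeneous of degree $\kappa$.
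\end{proof}

\section{Consequences for the frequency}\label{S:freq}

The following theorem gathers the conclusions of Theorems 6.7 and 8.4 and of Proposition 6.8 in \cite{GR}. We do not have to assume that $u$ is nontrivial in every smaller ball, since this comes out of the proof.

\begin{thrm}\label{T:mono}
Let $u\not\equiv0$ be harmonic with $E_u\equiv0$ in $B_R$.
\begin{itemize}
\item[(i)] On $(0,R)$ the height is positive and the frequency is nondecreasing. In particular, $N$ is bounded on $(0,s]$ for each $s<R$.
\item[(ii)] For $r,s\in(0,R)$ one has $H(r)\ge(r/s)^{Q-1+2N(s)}H(s)$. Consequently, $\int_{B_r}u^2dg$ does not vanish to infinite order as $r\to0^+$.
\item[(iii)] $N\equiv\kappa$ if and only if $u$ is homogeneous of degree $\kappa$.
\item[(iv)] If $N\equiv\kappa$, then $\kappa$ is an integer and $u$ is a polynomial.
\end{itemize}
\end{thrm}

\begin{proof}
For (i) and (ii) we use \eqref{key} with $\kappa=0$. The Cauchy-Schwarz inequality gives
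\[
\Phi\Big(\frac{a+b}2\Big)^2\le\Phi(a)\,\Phi(b).
\]
This shows that the zero set of $\Phi$ is open. It is also closed, and $u\not\equiv0$, so it is empty. The same inequality now says that the continuous function $\log\Phi$ is convex. By \eqref{dict} and \eqref{WPhi} its derivative at $a$ is $2N(e^a)$, which proves (i).

The inequality in (ii) states that $\log\Phi$ lies above its tangent at $\log s$. Since $\psi$ is bounded, it implies, for a fixed $s$ and some $c,c'>0$,
\[
\int_{B_r}u^2dg\ge c\int_0^rH(\tau)\,d\tau\ge c'\,r^{Q+2N(s)}.
\]

For (iii), observe that
\begin{equation}\label{WN}
\W_\kappa(u,r)=r^{1-Q-2\kappa}H(r)\big(N(r)-\kappa\big).
\end{equation}
If $N\equiv\kappa$, then $u$ is homogeneous of degree $\kappa$ by Theorem \ref{T:weiss}. Conversely, homogeneity gives $\dot U_a=0$, and so $\W_\kappa\equiv0$ by \eqref{WPhi}.

For (iv), note that $\la\mapsto u(\delta_\la g)=\la^\kappa u(g)$ is smooth on $[0,1]$. Choosing $g$ with $u(g)\ne0$, we see that $\kappa$ is an integer. Then $\kappa!\,u(g)=\p_\la^\kappa u(\delta_\la g)|_{\la=0}$, and by the chain rule this is a polynomial in $g$.
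\end{proof}

Without an assumption near $S_R$, the bound in (i) does not extend to all of $(0,R)$. An example is $|x-x_0|^{-1}$ in $\R^3$, with $|x_0|=R$.

We turn to the Monneau type formula, whose validity in Carnot groups is pointed out at the end of \cite{GR}.

\begin{thrm}\label{T:M}
Let $u\not\equiv0$ and $P$ be harmonic with vanishing discrepancy in $B_R$, and let $P$ be homogeneous of degree $\kappa$. Then
\[
\frac{d}{dr}\left(\frac1{r^{Q-1+2\kappa}}\int_{S_r}(u-P)^2\psi\,d\omega\right)=\frac2r\,\W_\kappa(u,r),\qquad 0<r<R.
\]
If $\kappa=N(0^+)$, the quantity in parentheses is nondecreasing.
\end{thrm}

\begin{proof}
Extend $P$ to $\bG$ by homogeneity. For $r=e^a$ the quantity in question is $\|U_a-P\|^2$. Lemma \ref{L:green} gives $(ZU_a,P)=(U_a,ZP)=\kappa(U_a,P)$, that is, $(\dot U_a,P)=0$. Hence
\[
\p_a\|U_a-P\|^2=2(\dot U_a,U_a)=2\,\W_\kappa(u,e^a).
\]
When $\kappa=N(0^+)$ this is nonnegative, by \eqref{WN} and Theorem \ref{T:mono}(i).
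\end{proof}

\section{The case of the Baouendi operators $\Ba$}\label{S:bg}

For $\alpha>0$ and $(z,t)\in\R^m\times\R^k$, consider
\[
\Ba=\Delta_z+\frac{|z|^{2\alpha}}4\Delta_t,\qquad \na=\Big(\nabla_z,\frac{|z|^\alpha}2\nabla_t\Big),\qquad \delta_\la(z,t)=(\la z,\la^{\alpha+1}t).
\]
Here $Q=m+(\alpha+1)k$ and $Z=z\cdot\nabla_z+(\alpha+1)\,t\cdot\nabla_t$. We use the notation of Section \ref{S:prelim}, with $\na$ in place of $\nh$ and with the gauge
\[
\rho=\big(|z|^{2(\alpha+1)}+4(\alpha+1)^2|t|^2\big)^{\frac1{2(\alpha+1)}},
\]
which is $C^2$ away from the origin. From $\nabla_z\rho=\rho^{-2\alpha-1}|z|^{2\alpha}z$ and $\nabla_t\rho=4(\alpha+1)\rho^{-2\alpha-1}t$ one obtains the identities of \cite{G},
\begin{equation}\label{nara}
\psi=\frac{|z|^{2\alpha}}{\rho^{2\alpha}},\qquad \langle\na u,\na\rho\rangle=\frac{Zu}{\rho}\,\psi.
\end{equation}
Thus every function has vanishing discrepancy.

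Let $\Gamma^1_\alpha$ be the class of continuous functions whose distributional gradient $\na u$ is continuous. We call $u\in\Gamma^1_\alpha$ a \emph{weak solution} if $\int\langle\na u,\na\zeta\rangle\,dz\,dt=0$ for all test functions $\zeta$. The solutions of class $\Gamma^2_\alpha$ considered in \cite{GR} are of this kind. The next result therefore contains Theorems 10.6, 10.8 and 10.14 and Corollary 10.7 of that paper.

\begin{thrm}\label{T:B}
Proposition \ref{P:two}, Theorem \ref{T:weiss}, parts {\rm(i)--(iii)} of Theorem \ref{T:mono}, and Theorem \ref{T:M} hold for all weak solutions of $\Ba u=0$ of class $\Gamma^1_\alpha(B_R)$.
\end{thrm}

\begin{proof}
The rules \eqref{scale} and \eqref{polar} remain true, and $\psi$ is bounded, and positive on the dense set $\{z\ne0\}$. Smoothness was used in the proofs of these results only in two ways: to know that $a\mapsto U_a$ is a $C^1$ curve in $L^2(S_1,\psi\,d\omega)$, and in Lemma \ref{L:green}.

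For the first point, $u$ is $C^1$ on the dilation invariant set $\{z\ne0\}$, and there
\[
\sqrt\psi\,Zu=\rho^{-\alpha}\big(|z|^\alpha z\cdot\nabla_zu+(\alpha+1)\,t\cdot|z|^\alpha\nabla_tu\big).
\]
The right-hand side is continuous on $B_R\setminus\{0\}$. Hence $a\mapsto\sqrt\psi\,U_a$ is a $C^1$ curve in $C(S_1)$, which is more than we need.

For the second, let $f,\vf\in\Gamma^1_\alpha$ near $\overline B_1$, with $f$ a weak solution. Mollification in $t$ commutes with $\na$ and makes $\vf$ a $C^1$ function, so by uniform approximation we may suppose $\vf\in C^1$. Set $\chi_\ve=\min\{1,(1-\rho)_+/\ve\}$. The compactly supported Lipschitz function $\vf\chi_\ve$ is an admissible test function, and so
\[
\int_{B_1}\chi_\ve\langle\na f,\na\vf\rangle\,dz\,dt=\frac1\ve\int_{B_1\setminus B_{1-\ve}}\vf\,\langle\na f,\na\rho\rangle\,dz\,dt.
\]
Let $\ve\to0$. By the coarea formula and \eqref{nara}, the right-hand side tends to $(Zf,\vf)$. This proves Lemma \ref{L:green} in the present setting.
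\end{proof}

\end{document}
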